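\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}

\title[Locally but not weakly almost square]{A short proof that a Lipschitz-free space can be locally but not weakly almost square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46B04; Secondary 46B20}
\keywords{Lipschitz-free spaces, locally almost square, weakly almost square, Baire category theorem.}

\begin{document}

\begin{abstract}
Kaasik and Veeorg found a Lipschitz-free space that is locally almost square but not weakly almost square. We give a short, self-contained proof of their theorem, for the same space. The failure of weak almost squareness follows from one elementary inequality and one application of the Baire category theorem.
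\end{abstract}

\maketitle

\section{Introduction}

For a metric space $(M,d)$ with a base point $0$, the real Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the best Lipschitz constant. The \emph{Lipschitz-free space} $\mathcal F(M)$ is the closed subspace of $\Lip_0(M)^*$ generated by the evaluations $\delta_p$, $p\in M$. Its dual is $\Lip_0(M)$, and on bounded subsets of $\Lip_0(M)$ the weak$^*$ topology is the topology of pointwise convergence (see \cite{Weaver}).

This note concerns two properties introduced by Abrahamsen, Langemets, and Lima \cite{ALL}. A real Banach space $X$ is
\begin{enumerate}
\item \emph{locally almost square} (LASQ) if each $x\in S_X$ admits a sequence $(y_n)$ in $B_X$ with $\|y_n\|\to1$ and $\|x\pm y_n\|\to1$;
\item \emph{weakly almost square} (WASQ) if each $x\in S_X$ admits such a sequence which is also weakly null.
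\end{enumerate}
Whether the two properties differ was asked in \cite[Question~3.4]{ALL}. Kaasik and Veeorg \cite[Section~2]{KV} showed that they do. They modified \cite[Example~3.1]{Vee} to obtain a ladder-shaped length space $M$ for which $\mathcal F(M)$ is not WASQ. This space is LASQ because, by a theorem of Haller, Kaasik, and Ostrak \cite[Theorem~3.1]{HKO}, so is the free space over every length space.

The proof in \cite{KV} that $\mathcal F(M)$ is not WASQ has three stages. The terms of a given sequence are approximated by convex combinations of molecules lying in horizontal bands of the ladder. Their norming functions are corrected so as to vanish below these bands. Finally, a subsequence with separated bands is chosen by induction, and the corrected functions are glued together and extended.

In Section~2, we prove the same result without these stages. We split an arbitrary $1$-Lipschitz function into three summands by linear interpolation along the rungs, and estimate each summand directly. The conclusion is somewhat stronger: every weakly null sequence $(\mu_n)$ with $\|m\pm\mu_n\|\to1$, where $m$ is the molecule at the foot of the ladder, is norm null. Besides the space and the molecule, we take from \cite[Lemma~2.2]{KV} the idea of perturbing a function that norms $m$ and has smaller slope higher up the ladder. The function used there comes from \cite{IKW} and \cite[Lemma~3.6]{GPR}, and we replace it with a polynomial. Our use of Baire's theorem is modelled on the classical category proof of the Schur property of $\ell_1$ (see \cite[Chapter~V, \S5]{Conway}).

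In Section~3, we check directly that $\mathcal F(M)$ is LASQ, so that the general theorem of \cite{HKO} is not needed either. As in \cite{HKO}, we cut paths into pieces and alternate the signs, but on the ladder a finite grid does all the work.

\subsection*{Notations}
We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of a Banach space $X$. The \emph{molecules} of $\mathcal F(M)$ are the norm-one elements
\[
m_{uv}=\frac{\delta_u-\delta_v}{d(u,v)},\qquad u,v\in M,\ u\ne v.
\]
They form a symmetric norming set for $\Lip_0(M)$, so by the Hahn--Banach theorem their convex hull is dense in $B_{\mathcal F(M)}$.

\section{Lipschitz-free space over the ladder is not WASQ}

From now on, $M$ is the space of \cite[Section~2]{KV}. Thus $x=(0,0)$, $y=(1,0)$,
\[
M=\big([0,1]\times(0,1/2]\big)\cup\{x,y\},
\]
the base point is $x$, and
\[
d\big((a,s),(b,t)\big)=
\begin{cases}
|a-b|,&\text{if }s=t,\\
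\min\{a+b,\,2-a-b\}+|s-t|,&\text{if }s\ne t.
\end{cases}
\]
We call $R_t=[0,1]\times\{t\}$, $0<t\le1/2$, the \emph{rungs}, and $\{0\}\times[0,1/2]$ and $\{1\}\times[0,1/2]$ the \emph{rails}. The distance between two points is the infimum of the lengths of the polygonal paths that join them along rungs and rails. Consequently,
\begin{equation}\label{eq:local}
\text{a function that is $L$-Lipschitz on all rungs and rails is $L$-Lipschitz on $M$.}
\end{equation}
In particular, the coordinates $\pi_1(a,t)=a$ and $\pi_2(a,t)=t$ belong to $B_{\Lip_0(M)}$. Put $m=m_{yx}$ and
\[
\eta(\mu)=\frac{\|m+\mu\|+\|m-\mu\|}{2}-1,\qquad \mu\in\mathcal F(M).
\]

\begin{lem}\label{lem:slack}
Let $C>0$. Suppose that $h\in\Lip_0(M)$ is $Ct$-Lipschitz on $R_t$ for every $t$, and $C/2$-Lipschitz on both rails. Then $|h(\mu)|\le C\eta(\mu)$ for all $\mu\in\mathcal F(M)$.
\end{lem}

\begin{proof}
We may assume that $C=1$. The function $f(a,t)=a+t(1/2-a)$ has slope $1-t$ on $R_t$ and slopes $\pm1/2$ on the rails. Hence $f\pm h\in B_{\Lip_0(M)}$ by \eqref{eq:local}. Since $f(m)=1$,
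\[
2+2h(\mu)=(f+h)(m+\mu)+(f-h)(m-\mu)\le\|m+\mu\|+\|m-\mu\|.
\]
So $h(\mu)\le\eta(\mu)$, and the same applies to $-h$.
\end{proof}

\begin{thm}\label{thm:main}
If $(\mu_n)$ is a weakly null sequence in $\mathcal F(M)$ and $\|m\pm\mu_n\|\to1$, then $\|\mu_n\|\to0$. In particular, $\mathcal F(M)$ is not WASQ.
\end{thm}

\begin{proof}
Fix $\varepsilon>0$. The set
\[
K=\{k\in B_{\Lip_0(M)}\colon k=0\text{ on both rails}\}
\]
is weak$^*$ compact. As $(\mu_n)$ is weakly null, $K$ is the union of the weak$^*$ closed sets
\[
K_N=\{k\in K\colon |k(\mu_n)|\le\varepsilon\text{ for all }n\ge N\},\qquad N\in\mathbb N.
\]
By Baire's theorem for compact Hausdorff spaces, some $K_N$ has an interior point $k_0$ relative to $K$. A basic neighbourhood of $k_0$ restricts the values of a function at only finitely many points, and hence on only finitely many rungs. So there is $r\in(0,1/2]$ such that
\begin{equation}\label{eq:baire}
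\text{if $k\in K$ and $k=k_0$ on $R_t$ for all $t\ge r$, then $k\in K_N$.}
\end{equation}

Now take any $g\in B_{\Lip_0(M)}$, and interpolate it linearly between the rails:
\[
\ell(a,t)=(1-a)g(0,t)+a\,g(1,t).
\]
The slope of $\ell$ on $R_t$ is $g(1,t)-g(0,t)$. It has modulus at most $1$, and it differs from $g(y)=g(1,0)-g(0,0)$ by at most $2t$. Define
\[
k(a,t)=
\begin{cases}
\frac12\big(g(a,t)-\ell(a,t)\big),&\text{if }t<r,\\
k_0(a,t),&\text{if }t\ge r,
\end{cases}
\qquad\text{and}\qquad h=g-2k-g(y)\pi_1 .
\]
The function $k$ vanishes on the rails and is $1$-Lipschitz on every rung, so $k\in K_N$ by \eqref{eq:local} and \eqref{eq:baire}. Since $|g(y)|\le1$, the function $h$ is
\begin{itemize}
\item $1$-Lipschitz on each rail, where it differs from $g$ by a constant;
\item $2t$-Lipschitz on $R_t$ for $t<r$, where it equals $\ell-g(y)\pi_1$;
\item $4$-Lipschitz on $R_t$ for $t\ge r$, by the triangle inequality.
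\end{itemize}
Thus Lemma~\ref{lem:slack} applies to $h$ with $C=4/r$. From $g=2k+g(y)\pi_1+h$ we get
\[
|g(\mu_n)|\le2\varepsilon+|\pi_1(\mu_n)|+\frac4r\,\eta(\mu_n)\qquad\text{for all }n\ge N.
\]
Neither $N$ nor $r$ depends on $g$, so the right-hand side is an upper bound for $\|\mu_n\|$. By hypothesis, $\pi_1(\mu_n)\to0$ and $\eta(\mu_n)\to0$. Therefore $\limsup_n\|\mu_n\|\le2\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{Lipschitz-free space over the ladder is LASQ}

Together with Theorem~\ref{thm:main}, the next proposition gives the theorem of Kaasik and Veeorg: $\mathcal F(M)$ is LASQ but not WASQ.

\begin{prop}[a special case of {\cite[Theorem~3.1]{HKO}}]
The space $\mathcal F(M)$ is LASQ.
\end{prop}

\begin{proof}
Let $\mu\in S_{\mathcal F(M)}$ and $\varepsilon>0$. It is enough to find $\nu\in S_{\mathcal F(M)}$ with $\|\mu\pm\nu\|<1+\varepsilon$, because $\|\mu+\nu\|+\|\mu-\nu\|\ge2$ then gives $\|\mu\pm\nu\|>1-\varepsilon$.

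Choose a convex combination $\mu'$ of molecules with $\|\mu-\mu'\|<\varepsilon$. After a small perturbation, none of these molecules involves $x$ or $y$. Their endpoints then lie in a finite grid $V=A\times T$, where $\{0,1\}\subseteq A\subseteq[0,1]$ and $T\subseteq(0,1/2]$. Call two points of $V$ \emph{adjacent} if they are consecutive points of $V$ on a rung or on a rail. By the formula for $d$, any two distinct points $p,q\in V$ are joined by a chain of adjacent points whose steps have total length $d(p,q)$. Hence $m_{pq}$ is a convex combination of the molecules of these steps, and we can write
\[
\mu'=\sum_{i=1}^n\lambda_im_{u_iv_i},\qquad \lambda_i>0,\quad\sum_{i=1}^n\lambda_i=1,\quad u_i,v_i\text{ adjacent}.
\]
Let $w_i$ be the midpoint of the segment from $u_i$ to $v_i$, and set
\[
\nu=\sum_{i=1}^n\lambda_i\,\frac{m_{w_iv_i}+m_{w_iu_i}}2\in B_{\mathcal F(M)}.
\]
Since $m_{u_iv_i}=(m_{w_iv_i}-m_{w_iu_i})/2$, both
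\[
\mu'+\nu=\sum_{i=1}^n\lambda_im_{w_iv_i}\qquad\text{and}\qquad\mu'-\nu=-\sum_{i=1}^n\lambda_im_{w_iu_i}
\]
lie in $B_{\mathcal F(M)}$. So $\|\mu\pm\nu\|<1+\varepsilon$.

It remains to see that $\|\nu\|=1$. Every point of $V$ differs from $w_i$ by at least $d(u_i,v_i)/2$ in the coordinate that varies along the segment from $u_i$ to $v_i$. As $\pi_1$ and $\pi_2$ are $1$-Lipschitz, $d(w_i,V)=d(w_i,u_i)=d(w_i,v_i)$. The function $g=d(\cdot,V)-d(x,V)\in B_{\Lip_0(M)}$ therefore satisfies $g(m_{w_iu_i})=g(m_{w_iv_i})=1$ for every $i$, and so $g(\nu)=1$.
\end{proof}

\end{document}
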